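\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{lemma}[thm]{\textbf{Lemma}}
\newtheorem{prop}[thm]{\textbf{Proposition}}

\begin{document}
\title{A short proof of the compactness theorem for frozen planets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with an explicit constant, of Frauenfelder's compactness theorem for frozen planet
orbits in the Helium atom. One application of Jensen's inequality handles the instantaneous interaction,
the mean interaction and all interpolations between them.
\end{abstract}

\section{Introduction}

In the classical Helium atom the two electrons can move periodically on a common ray issuing from the
nucleus. One of them keeps bouncing off the nucleus, while the other hovers further out and hardly moves.
These frozen planet orbits were found numerically in the semiclassical study of Helium by Wintgen, Richter
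and Tanner \cite{wintgen-richter-tanner}. They are easier to analyze if the electrons repel each other
only through their mean positions \cite{frauenfelder1}, which suggests deforming one interaction into
the other.
\\ \\
For symmetric orbits the deformation leads to the following problem. Let $q_1$ be the position of the outer
electron and $q_2$ that of the inner one,
$$q_1 \in C^2\big([0,1],(0,\infty)\big),\quad q_2 \in C^0\big([0,1],[0,\infty)\big) \cap
C^2\big([0,1),(0,\infty)\big),$$
and write $\overline{q}_i=\int_0^1 q_i(t)dt$. For a parameter $r \in [0,1]$ the repulsive force is
$$F(t):=\frac{r}{(\overline{q}_1-\overline{q}_2)^2}+\frac{1-r}{(q_1(t)-q_2(t))^2},$$
and half a period of the orbit is described by
\begin{equation}\label{modul}
\left\{\begin{array}{ll}
\ddot{q}_1(t)=-\frac{2}{q_1(t)^2}+F(t), & t \in [0,1]\\[1ex]
\ddot{q}_2(t)=-\frac{2}{q_2(t)^2}-F(t), & t \in [0,1)\\[1ex]
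q_2(t)<q_1(t), & t \in [0,1]\\[1ex]
\dot{q}_1(0)=\dot{q}_1(1)=\dot{q}_2(0)=q_2(1)=0.
\end{array}\right.
\end{equation}
A sequence of solutions might degenerate because the atom ionizes or because the electrons run into each
other. Frauenfelder proved in \cite{frauenfelder2} that neither happens. We give a new proof of his
theorem, which moreover shows that his constant $\kappa$ can be taken to be $23$.

\begin{thm}\label{main}
Every solution $(q_1,q_2,r)$ of (\ref{modul}) satisfies
$$\max_{t \in [0,1]}\bigg\{q_1(t), \frac{1}{q_1(t)-q_2(t)}\bigg\} \leq 23.$$
\end{thm}
Cieliebak, Frauenfelder and Volkov used the deformation to prove existence of frozen planet orbits and to
count them \cite{cieliebak-frauenfelder-volkov1, cieliebak-frauenfelder-volkov2}. For the instantaneous
interaction there are also existence proofs by shooting, due to Zhao \cite{zhao}, and by the mountain pass
lemma, due to Baranzini, Canneori and Terracini \cite{baranzini-canneori-terracini}. The only earlier proof
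known to us of a bound for all solutions and all $r$ is the one in \cite{frauenfelder2}.
\\ \\
Most of that proof goes into keeping the electrons apart. It first establishes that $q_1$ is monotone, by
studying its third derivative for $r<1$ and by appealing to \cite{frauenfelder1} for $r=1$. Conservation
of energy and estimates on the velocities then bound the distance from below by a multiple of $1-r$.
Since this bound degenerates, a second argument is needed for $r \geq \tfrac{144}{145}$. We replace all these
steps by Proposition~\ref{apart}, in which the equation of the outer electron is multiplied by $q_1^2$ and
integrated. Neither the monotonicity of $q_1$, nor the energy, nor a case distinction in $r$ is needed.
\\ \\
The elementary facts in Lemma~\ref{shape} all occur in \cite{frauenfelder2}; for the convexity properties
behind them see also \cite[Section\,3]{baranzini-canneori-terracini}. The two short steps giving the upper
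bound are adapted from the last two steps in \cite{frauenfelder2}. Multiplying by a power of the distance
to the nucleus is a familiar device in the ionization problem for quantum atoms, where it goes back to
Benguria and Lieb, see \cite{lieb}, and where the square was used by Nam \cite{nam}. No result from these
papers is assumed below.

\section{Proof of the main result}

Fix a solution $(q_1,q_2,r)$ of (\ref{modul}) and introduce the positive numbers
$$a:=q_2(0), \qquad \Delta:=q_1(0)-q_2(0), \qquad S:=q_1(0)+q_2(0)=2a+\Delta.$$
We begin with what can be read off directly from the accelerations.

\begin{lemma}\label{shape}
The function $q_2$ is decreasing, and on $[0,1]$ we have
$$q_1+q_2 \leq S, \qquad q_1-q_2 \geq \Delta, \qquad F \leq \frac{1}{\Delta^2}.$$
Moreover, $\overline{q}_2 \geq \frac{a}{2}$ and $a \geq 1$.
\end{lemma}
\textbf{Proof: } On $[0,1)$ we have
$$\ddot{q}_2<0, \qquad \ddot{q}_1+\ddot{q}_2=-\frac{2}{q_1^2}-\frac{2}{q_2^2}<0, \qquad
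\ddot{q}_1-\ddot{q}_2=\frac{2}{q_2^2}-\frac{2}{q_1^2}+2F>0.$$
Both electrons start at rest, so $q_2$ and $q_1+q_2$ decrease while $q_1-q_2$ increases. This gives the
first two inequalities. The second implies $\overline{q}_1-\overline{q}_2 \geq \Delta$ and hence the third.
By concavity $q_2(t) \geq a(1-t)$, so that $\overline{q}_2 \geq \frac{a}{2}$. Finally, integrating
$\ddot{q}_2 \leq -2/a^2$ twice gives $0=q_2(1) \leq a-1/a^2$, that is, $a \geq 1$. \hfill $\square$
\\ \\
The next proposition is the heart of the argument.

\begin{prop}\label{apart}
The initial distance of the electrons satisfies $\Delta>\frac{a}{5}$.
\end{prop}
\textbf{Proof: } Multiply the first equation of (\ref{modul}) by $q_1^2$ and integrate by parts. Since
$\dot{q}_1(0)=\dot{q}_1(1)=0$, we get
\begin{equation}\label{virial}
\int_0^1 q_1^2F\,dt=2+\int_0^1 q_1^2\ddot{q}_1\,dt=2-2\int_0^1 q_1\dot{q}_1^2\,dt \leq 2.
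\end{equation}
To bound the left-hand side from below we use the function
$$\varphi(x):=\bigg(\frac{S-x}{S-2x}\bigg)^2=\frac{1}{4}\bigg(1+\frac{S}{S-2x}\bigg)^2,
\qquad 0 \leq x<\frac{S}{2},$$
which by the second expression is increasing and convex. For fixed $x \geq 0$ the quotient $\frac{y}{y-x}$
is nonincreasing in $y>x$, and therefore
\begin{equation}\label{compare}
\frac{y^2}{(y-x)^2} \geq \varphi(x) \qquad \text{whenever } 0 \leq x<y \leq S-x.
\end{equation}
By Lemma~\ref{shape} this applies to $(x,y)=(q_2(t),q_1(t))$ and also to
$(x,y)=(\overline{q}_2,\overline{q}_1)$. Using in turn (\ref{virial}) together with
$\int_0^1 q_1^2\,dt \geq (\overline{q}_1)^2$, then (\ref{compare}), then Jensen's inequality, and lastly
$\overline{q}_2 \geq \frac{a}{2}$, we obtain
\begin{eqnarray*}
2 &\geq& r\,\frac{(\overline{q}_1)^2}{(\overline{q}_1-\overline{q}_2)^2}
+(1-r)\int_0^1 \frac{q_1^2}{(q_1-q_2)^2}\,dt\\
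&\geq& r\,\varphi(\overline{q}_2)+(1-r)\int_0^1 \varphi(q_2)\,dt\\
&\geq& \varphi(\overline{q}_2)\\
&\geq& \varphi\Big(\frac{a}{2}\Big)\;=\;\bigg(1+\frac{a}{2(a+\Delta)}\bigg)^2.
\end{eqnarray*}
If $\Delta \leq \frac{a}{5}$, the last term would be at least
$\big(\frac{17}{12}\big)^2=\frac{289}{144}>2$. \hfill $\square$
\\ \\
\textbf{Proof of Theorem~\ref{main}: } Lemma~\ref{shape} and Proposition~\ref{apart} give
$$\frac{1}{q_1(t)-q_2(t)} \leq \frac{1}{\Delta}<\frac{5}{a} \leq 5, \qquad t \in [0,1].$$
Since $q_1 \leq S$, it remains to show that $S \leq 23$.
\\ \\
\textbf{Step\,1: } We have $S<7a$.
\\ \\
By Rolle's theorem $\ddot{q}_1$ vanishes at some time $t_0$. Hence by Lemma~\ref{shape}
$$\frac{2}{S^2} \leq \frac{2}{q_1(t_0)^2}=F(t_0) \leq \frac{1}{\Delta^2}.$$
Thus $S \geq \sqrt{2}\,\Delta=\sqrt{2}\,(S-2a)$, which gives $S \leq (4+2\sqrt{2})a<7a$.
\\ \\
\textbf{Step\,2: } We have $a^3 \leq 33$.
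\\ \\
Choose $\tau \in (0,1)$ with $q_2(\tau)=\frac{a}{2}$. On $[0,\tau]$ we have $q_2 \geq \frac{a}{2}$, so
Lemma~\ref{shape} and Proposition~\ref{apart} yield
$$-\ddot{q}_2=\frac{2}{q_2^2}+F \leq \frac{8}{a^2}+\frac{25}{a^2}=\frac{33}{a^2}.$$
Integrating twice we find $\frac{a}{2}=q_2(0)-q_2(\tau) \leq \frac{33\tau^2}{2a^2} \leq \frac{33}{2a^2}$,
as claimed.
\\ \\
The two steps combine to $S<7\sqrt[3]{33}<23$. \hfill $\square$

\end{document}
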